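\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{maintheorem}{Theorem~\ref{theorem.main}}
\newtheorem*{effectivetheorem}{Theorem~\ref{theorem.effective}}
\newtheorem*{question*}{Question}

\newcommand{\define}[1]{\emph{#1}}

\title{A greedy realization of aperiodic subshifts in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gao, Jackson and Seward proved that every countable group carries a non-empty strongly aperiodic subshift on two symbols. The short proofs known for this theorem rely on the Lov\'asz local lemma or on related probabilistic and counting estimates. We give a proof which needs only two greedy choices and compactness. It rests on one lemma: any subset of a suitable syndetic set can be encoded by a family of stars with five or six leaves, in a way that excludes a prescribed period. The same construction gives a $G$-effectively closed example on two symbols for every finitely generated group $G$, and it recovers a theorem of Seward and Tucker-Drob on free Borel actions.
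\end{abstract}

\section*{Introduction}

A subshift on a group $G$ is a closed, translation-invariant set of colorings of $G$ by a finite alphabet. It is strongly aperiodic when none of its colorings has a non-trivial period. A single coloring without periods is easy to find. The difficulty is to keep periods out of all the limits of its translates as well.

Glasner and Uspenskij~\cite{GU} asked whether this can be done on every countable group. Gao, Jackson and Seward~\cite{GJS09,GJS16} showed that it can, by an intricate construction with nested marker regions. Aubrun, Barbieri and Thomass\'e~\cite{ABT} then deduced the theorem from the asymmetric Lov\'asz local lemma. The simplest proof that we know of is due to Rosenfeld~\cite{Rosenfeld}. He replaces the local lemma by an induction over all finite subsets of $G$, which shows that each new site multiplies the number of admissible patterns by at least a fixed factor. These last two proofs deal with all periods simultaneously. Both depend on tuning constants so that an infinite series, with one term for each period, is small enough.

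In this article we exclude the periods one at a time, and no estimate involves more than one of them. We use no probability and no lower bound on numbers of admissible patterns. The only inequality we need says that a polynomial of degree $5$ eventually exceeds one of degree $4$. We obtain the following.

\begin{maintheorem}
For every countable group $G$, the full shift $\{0,1\}^G$ contains a non-empty strongly aperiodic subshift.
\end{maintheorem}

The idea is to scatter well-separated stars over the group. Giving different shapes to nearby stars excludes one period. We remain free to give each star either five or six leaves, so each center stores one bit, which a local rule can read. These bits form a new binary configuration, and we use that configuration to exclude the next period.

Several ingredients come from the marker method of~\cite{GJS09,GJS16}, and the closest earlier argument is the version of that method given by Seward and Tucker-Drob~\cite[Section~3]{STD}. They also treat one period at a time while keeping a syndetic set of sites in reserve. They also take a maximal packing as the set of markers and give distinct labels to nearby markers. The hardest part of their proof is to make new markers recognizable against the symbols written at earlier steps. Our contribution is to remove that part: the decoding rule erases everything written so far, so each step starts from an empty background, where a center is recognized by counting its neighbors. Stacking decodings in this way is reminiscent of hierarchical tilings, see for instance~\cite{DRS}.

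The construction is explicit, so it also yields the second aperiodicity theorem of~\cite{ABT}, here on two symbols.

\begin{effectivetheorem}
If $G$ is finitely generated, then $\{0,1\}^G$ contains a non-empty strongly aperiodic subshift which is $G$-effectively closed.
\end{effectivetheorem}

Finally, greedy choices can be made in a Borel way. This gives in a few lines the Borel strengthening proved in~\cite{STD}, for which Bernshteyn~\cite{Bernshteyn23} found a probabilistic proof. Our method does not give the entropy bounds of~\cite{Bernshteyn19,Rosenfeld}, and we do not consider the results of~\cite{ABT} on uniform densities.

\section{Preliminaries}
\label{section.preliminaries}

Let $G$ be a countable group with identity $1_G$. We identify a configuration $x\in\{0,1\}^G$ with the subset $A=x^{-1}(1)$ of $G$. The space $\{0,1\}^G$ is compact for the product topology, and the shift action becomes left translation $A\mapsto gA$. For a finite set $T\subset G$, the pattern that $A$ displays on $gT$ is recorded by
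\[
g^{-1}A\cap T=\{t\in T\mid gt\in A\}.
\]

\begin{definition}
A \define{subshift} is a closed set $X\subset\{0,1\}^G$ which is invariant under left translations. It is \define{strongly aperiodic} if $sA\neq A$ for all $A\in X$ and all $s\neq 1_G$.
\end{definition}

\begin{definition}
A set $U\subset G$ is \define{syndetic} if there is a finite set $F\subset G$, called a \define{witness}, such that $gF$ meets $U$ for every $g\in G$.
\end{definition}

For $s\in G$ and a finite set $T\subset G$, let
\[
Y(s,T):=\{A\subset G\mid g^{-1}A\cap T\neq (gs)^{-1}A\cap T\text{ for every }g\in G\}.
\]
This is a subshift, since it is defined by forbidding patterns with support $T\cup sT$. Taking $g=1_G$ shows that none of its elements is fixed by $s$.

For a finite set $B\subset G$, define the \define{decoding map} $\varphi_B\colon\{0,1\}^G\to\{0,1\}^G$ by
\[
\varphi_B(A):=\{a\in A\mid aB\text{ contains exactly six points of }A\}.
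\]
Whether $a\in\varphi_B(A)$ depends only on $a^{-1}A\cap(\{1_G\}\cup B)$. Hence $\varphi_B$ is continuous and commutes with left translations.

The last definition is needed only in Section~\ref{subsection.properties}. Suppose that $G$ is finitely generated. A \define{pattern coding} is a finite list of words in the generators and their inverses, each carrying a symbol. If words which are equal in $G$ carry equal symbols, the coding describes a pattern.

\begin{definition}
A subshift is \define{$G$-effectively closed} if it is obtained by forbidding the patterns described by a set of codings which a Turing machine recognizes, given an oracle for the word problem of $G$.
\end{definition}

\section{Strongly aperiodic subshifts from stars}
\label{section.aperiodic}

We first prove the encoding lemma, which excludes one period, and then iterate it to obtain the main theorem. The last subsection draws two further consequences from the same construction.

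\subsection{An encoding lemma}
\label{subsection.lemma}

\begin{lemma}\label{lemma.stars}
Let $G$ be infinite, $s\neq 1_G$, and $U\subset G$ syndetic. There exist a syndetic set $D\subset U$ and finite sets $B,T\subset G$ such that for every $E\subset D$ there is $A\subset U$ with
\[
\varphi_B(A)=E\qquad\text{and}\qquad A\in Y(s,T).
\]
\end{lemma}

\begin{proof}
Let $F$ be a witness for $U$, and take $k$ so large that $\binom{k-1}{5}>2|F|(k|F|+1)^4$. As $G$ is infinite, we can form a union $B$ of $k$ disjoint left translates of $F$. Every set $gB$ then contains at least $k$ points of $U$. Translating $B$ on the left does not change the finite set $B^{-1}B$, so we may assume that $B\cap B^{-1}B=\emptyset$. Thus $1_G\notin B$, and $bB\cap B=\emptyset$ for every $b\in B$. Put
\[
C:=\{1_G\}\cup B,\qquad W:=FC^2(C^2)^{-1},\qquad T:=WC,
\]
and note that $2|W|<\binom{k-1}{5}$.

\smallskip\noindent\emph{The centers.}
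Let $D$ be a maximal subset of $U$ such that the tiles $dC^2$, $d\in D$, are pairwise disjoint. Given $g\in G$, pick $u\in gF\cap U$. By maximality $uC^2$ meets some tile $dC^2$, and then $d\in gW$. So $D$ is syndetic with witness $W$.

\smallskip\noindent\emph{The leaves.}
Call $d,d'\in D$ \define{rivals} if $d^{-1}d'=w^{-1}s^{\pm1}w$ for some $w\in W$. This relation is symmetric and irreflexive, and each $d$ has at most $2|W|$ rivals. Given $E\subset D$, go through $D$ in some enumeration and choose for each $d$ a set $S_d\subset d^{-1}U\cap B$, of size $6$ if $d\in E$ and of size $5$ otherwise, different from the sets already chosen for its rivals. This is possible because there are at least $\binom{k-1}{5}$ candidates of either size. Let $A\subset U$ be the union of the \define{stars} $\{d\}\cup dS_d$ (see Figure~\ref{figure.stars}).

\smallskip\noindent\emph{Decoding.}
If $a$ lies in the star of $d$, then $aB\subset dC^2$, so $aB$ meets no other star. For $a=d$ this gives $aB\cap A=dS_d$. For a leaf $a=db$, the set $aB$ misses $dB$, so $aB\cap A\subset\{d\}$. Therefore
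\begin{equation}\label{eq.read}\tag{$*$}
a^{-1}A\cap B=S_a\ \text{ if }a\in D,\qquad |a^{-1}A\cap B|\leq 1\ \text{ if }a\in A\setminus D.
\end{equation}
In particular $\varphi_B(A)=E$.

\smallskip\noindent\emph{Excluding $s$.}
Suppose that $g^{-1}A\cap T=(gs)^{-1}A\cap T$ for some $g\in G$. Choose $w\in W$ with $d:=gw\in D$, and put $d':=gsw$. Since $wC\subset T$, we have $d^{-1}A\cap C=d'^{-1}A\cap C$. Hence $d'\in A$ and $d'^{-1}A\cap B=S_d$. By~\eqref{eq.read}, $d'\in D$ and $S_{d'}=S_d$. But $d^{-1}d'=w^{-1}sw$, so $d$ and $d'$ are rivals, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,4,8}{
  \draw[dashed] (\x,0) circle (1.6);
  \fill (\x,0) circle (0.1);
}
\foreach \a in {10,70,130,200,290}{
  \draw (0,0) -- (\a:1); \fill (\a:1) circle (0.06);
}
\begin{scope}[xshift=4cm]
\foreach \a in {30,90,150,200,260,330}{
  \draw (0,0) -- (\a:1); \fill (\a:1) circle (0.06);
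}
\draw[thick] (0,0) circle (0.24);
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \a in {50,110,180,240,330}{
  \draw (0,0) -- (\a:1); \fill (\a:1) circle (0.06);
}
\end{scope}
\end{tikzpicture}
\caption{Three stars of $A$ inside their tiles. Only the circled center lies in $E$, and it is the only point that $\varphi_B$ keeps.}
\label{figure.stars}
\end{figure}

\subsection{A strongly aperiodic binary subshift on every countable group}
\label{subsection.main}

\begin{theorem}\label{theorem.main}
For every countable group $G$, the full shift $\{0,1\}^G$ contains a non-empty strongly aperiodic subshift.
\end{theorem}

\begin{proof}
If $G$ is finite, the singletons form such a subshift. Otherwise, enumerate $G\setminus\{1_G\}$ as $s_1,s_2,\dots$ and put $U_1:=G$. Applying Lemma~\ref{lemma.stars} to $s_n$ and $U_n$ gives a syndetic set $U_{n+1}$ and finite sets $B_n,T_n$. Let $\Phi_n:=\varphi_{B_{n-1}}\circ\dots\circ\varphi_{B_1}$, with $\Phi_1$ the identity, and define
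\[
X_n:=\Phi_n^{-1}\big(Y(s_n,T_n)\big),\qquad X:=\bigcap_{n\geq1}X_n.
\]
As $\Phi_n$ is continuous and commutes with translations, $X_n$ is a subshift and none of its elements is fixed by $s_n$. So $X$ is a strongly aperiodic subshift.

Fix $N$ and put $A_{N+1}:=\emptyset$. For $n=N,\dots,1$, the lemma provides $A_n\subset U_n$ with $\varphi_{B_n}(A_n)=A_{n+1}$ and $A_n\in Y(s_n,T_n)$. Then $\Phi_n(A_1)=A_n$ for all $n\leq N$, so $A_1\in X_1\cap\dots\cap X_N$. By compactness, $X$ is non-empty.
\end{proof}

\subsection{Some computational and descriptive properties}
\label{subsection.properties}

For infinite $G$ we keep the notation above, and write $F_n,C_n,W_n$ for the sets $F,C,W$ of the $n$-th application of the lemma. We may take $F_1=\{1_G\}$ and $F_{n+1}=W_n$. Put $R_n:=T_nC_{n-1}\cdots C_1$. The pattern $g^{-1}\Phi_n(A)\cap T_n$ is a function of $g^{-1}A\cap R_n$, and therefore
\[
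X\subset X':=\bigcap_{n\geq1}Y(s_n,R_n).
\]
In particular, every element of $X$ is a $2$-coloring in the sense of~\cite{GJS09}, that is, it has the distinct neighborhood property of~\cite{ABT}.

\begin{theorem}\label{theorem.effective}
If $G$ is finitely generated, then $\{0,1\}^G$ contains a non-empty strongly aperiodic subshift which is $G$-effectively closed.
\end{theorem}

\begin{proof}
If $G$ is finite, the subshift of singletons is defined by finitely many patterns. Let $G$ be infinite. With an oracle for the word problem, a machine can list $s_1,s_2,\dots$ and compute with finite subsets of $G$. The requirements on $k$ and $B$ in the proof of Lemma~\ref{lemma.stars} involve only $F$, and the machine can check them. It can thus find $B_n$ from $F_n$ by exhaustive search, and then compute $C_n$, $W_n=F_{n+1}$, $T_n$ and $R_n$. So it can list codings of all patterns $p$ with support $R_n\cup s_nR_n$ such that $p_t=p_{s_nt}$ for every $t\in R_n$, for $n=1,2,\dots$. Forbidding these patterns defines $X'$, which is strongly aperiodic and contains the non-empty set $X$.
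\end{proof}

For the next result we use a theorem of Kechris, Solecki and Todorcevic~\cite[Section~4]{KST}: a Borel graph of degree at most $m<\infty$ on a standard Borel space has a proper Borel coloring with $m+1$ colors. A greedy choice on such a graph, with finitely many options at each vertex, can therefore be made Borel. One treats the color classes in turn and always takes the first available option.

\begin{theorem}[Seward and Tucker-Drob~\cite{STD}]\label{theorem.borel}
Let $G$ be countably infinite. Every free Borel action of $G$ on a standard Borel space $Z$ admits an equivariant Borel map into the strongly aperiodic subshift $X$.
\end{theorem}

\begin{proof}
Write $zg:=g^{-1}\cdot z$. A Borel set $A\subset Z$ defines an equivariant Borel map $z\mapsto A^z:=\{g\in G\mid zg\in A\}$. Each orbit is a copy of $G$ under right multiplication, so the construction of Lemma~\ref{lemma.stars} can be carried out in $Z$, starting from $U_1=Z$ and with the same finite sets. Both greedy choices are made on Borel graphs of bounded degree, and we make them Borel.

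We choose the leaves with a little more care. Order $B$ linearly. For $d\in D$, let $b_d$ be the largest element of $\{b\in B\mid db\in U\}$. Among the other elements of this set, of which there are at least $k-1$, greedily choose a $5$-element set $Q_d$ so that rivals receive different sets. Given $E\subset D$, put $S_d:=Q_d\cup\{b_d\}$ if $d\in E$ and $S_d:=Q_d$ otherwise. Since $Q_d$ consists of the five smallest elements of $S_d$, rivals still have different sets $S_d$. The union of the stars is now an increasing function $\psi(E)$ of $E$, and it is Borel when $E$ is.

Let $\psi_n$ be this function at step $n$, and put $L_N:=\psi_1\circ\dots\circ\psi_N(\emptyset)$. These Borel sets increase with $N$; call their union $L$. As in the proof of Theorem~\ref{theorem.main}, $(L_N)^z\in X_1\cap\dots\cap X_N$ for every $z\in Z$. Since $(L_N)^z$ converges to $L^z$ and each $X_n$ is closed, $L^z\in X$.
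\end{proof}

The price of the greedy construction is that the windows $R_n$ are very large, whereas the windows in~\cite{ABT,Rosenfeld} have size linear in $n$. We do not know whether Theorem~\ref{theorem.borel} holds with windows that small.

\begin{question*}
Let $s_1,s_2,\dots$ enumerate the non-trivial elements of a countably infinite group $G$. Are there finite sets $V_n\subset G$ with $|V_n|=O(n)$ such that every free Borel action of $G$ admits an equivariant Borel map into $\bigcap_{n\geq 1}Y(s_n,V_n)$?
\end{question*}

\end{document}
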